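# Lower bounds on heat exchange and thermalization for interacting quantum reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a nearest-neighbour quantum spin system, in any dimension, that touches a free Fermi reservoir at one site. The spin interaction is arbitrary apart from an algebraic condition connecting the spins to the contact. Coupling strength and temperature are unrestricted, and the dynamics is Hamiltonian. We prove that if entropy is produced at mean rate $\epsilon$, then at most times the spins nearly satisfy the KMS condition of the reservoir, up to distance $c\log(1/\epsilon)/\log\log(1/\epsilon)$ from the contact. Three bounds follow. A system of radius $n$ reaches local equilibrium from every initial state within time $e^{Cn\log n}$. The entropy production rate of a chain of length $n$ between two reservoirs is at least $e^{-Cn\log n}$. An infinite spin reservoir at another temperature exchanges heat at least $c(\log t/\log\log t)^d$ at most times $t$. In one dimension the random XY chain shows that these bounds are optimal up to the logarithmic corrections.

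## 1 Introduction

Put two bodies at inverse temperatures $\beta\neq\beta'$ in contact, and let $\mathcal Q(t)$ be the mean heat received by the first one up to time $t$. Up to a bounded term, $(\beta-\beta')\mathcal Q(t)$ is a relative entropy, and so it is nonnegative. Benoist, Panati and Pautrat [BPP] studied this law, together with heat conservation, at the level of the fluctuations seen in two-time measurements. Both laws also hold for bodies that exchange nothing. Thermodynamics asserts more: heat does flow, and it keeps flowing until the temperatures agree.

For interacting reservoirs this is the problem of strict positivity of entropy production (see [Ru]). It has been solved for quasi-free models [AP], for a small system weakly coupled to free reservoirs [JP2, DR, BBJPP], and for generic weak perturbations of asymptotically abelian systems [JP3]. A conserved energy current also gives a lower bound [Do]. We know of no lower bound for a general interacting system. Any such bound must be weak, because localized chains conduct exponentially badly and relax exponentially slowly (see [Zn, Se] and Section 4.2).

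We show that nothing much worse than localization can happen. One body is a free Fermi gas and the other is a general spin system, possibly disordered, non-integrable or glassy. Our main result, Theorem 3.1, is an inequality of the form

$$\text{violation of the KMS condition at distance } r\ \le\ C\,(\text{entropy production rate})^{c},$$

valid when the rate is below $e^{-Cr\log r}$. The constants do not depend on the size or the initial state of the spin system. Upper bounds on the entropy production then give thermalization (Theorem 3.3). Since a state cannot have two temperatures, we also obtain lower bounds on the heat (Theorems 3.5 and 3.6).

The proof has three steps. First, the spin at the contact is the difference of an outgoing and an incoming field. Incoming fields are thermal, and outgoing fields are nearly so when little entropy is produced. This gives the KMS condition at the contact. Second, we transfer this condition to a small power $\varrho^\alpha$ of the density matrix. Third, we propagate it into the system by products and commutators. The second step is what allows all temperatures in dimension $d\ge2$. It requires analyticity of the dynamics only in a thin strip, whereas the ultraviolet condition $\mathbf B_\beta$ of [BPP] requires a strip whose width grows with $\beta$.

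Several ideas come from earlier work. Deducing equilibrium from vanishing dissipation is the free energy method of Holley [Ho]. Bergamaschi, Chen and Vazirani [BCV] gave a quantitative quantum version for Lindblad dynamics with dissipation on every site. Input–output relations are standard [GC], and scattering ideas were used at arbitrary coupling for classical systems in [JP1]. Generating a spin algebra from the boundary is the idea behind the controllability criteria of [BG, BBBG]. Proposition 2.2 is a twisted relative of the Powers–Størmer inequality [PS].

Our bounds concern the mean heat, not its large deviations. One reservoir must be free and must couple to all frequencies. We do not know whether the logarithmic corrections are needed.

Section 2 defines the confined model and states two matrix inequalities. Section 3 contains the assumptions and the results, and Section 4 gives examples. The remaining proofs are in Section 5.

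## 2 Definitions for confined systems and basic bounds

### 2.1 Setup: spins and reservoir

Let $\Lambda\subset\mathbb Z^d$ be finite and connected, with a copy of $\mathbb C^q$ at each site. The Hamiltonian $H_S$ is a sum of on-site and nearest-neighbour terms, each of norm at most $J$. We fix a contact site $o\in\Lambda$. The *depth* $|x|$ of a site is its graph distance to $o$.

The reservoir is a Fermi gas with one-particle space $L^2(\mathbb R_+;\mathbb C^m)$ and energy $h=x$. Its $L$-th confined version is built on the functions supported in $[0,L]$ that are constant on each interval $[k/L,(k+1)/L)$. There $h$ is replaced by its midpoint values, and vectors by their orthogonal projections. Write $H_B=\mathrm d\Gamma(h)$ and $\varphi(f)=a(f)+a^*(f)$. The total Hamiltonian is

$$H=H_S+H_B+V,\qquad V=\sum_{a=1}^m A_a\otimes\varphi(v\otimes e_a),$$

where the $A_a$ are Hermitian matrices at $o$. We set $\tau^z(X)=e^{izH}Xe^{-izH}$.

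The initial state is $\rho=\rho_S\otimes\gamma$. Here $\gamma$ is the Gibbs state of $H_B$ at inverse temperature $\beta>0$, and $\rho_S$ is arbitrary. The state at time $t$ is $\rho_t=\tau^{-t}(\rho)$.

We also allow a second reservoir of the same kind, on a separate tensor factor, attached to a site $o'$. It is then counted as part of the system described by $\rho_S$.

**Notation.** We write $\rho(X)=\operatorname{tr}\rho X$ and $\operatorname{Re}X=(X+X^*)/2$. The Schatten norms are $\|\cdot\|_p$, and $S(\rho|\sigma)\ge0$ is the relative entropy. A *spin observable* is an operator acting on the spins only.

### 2.2 Setup: heat, entropy production and KMS defect

Since $\rho$ commutes with $H_B$, the mean of the two-time measurement heat is $\mathcal Q(t)=\rho_t(H_B)-\rho(H_B)$. The entropy production is

$$\Sigma(t)=\inf_{\sigma_S}S(\rho_t|\sigma_S\otimes\gamma).$$

By conservation of the von Neumann entropy $S$,

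$$S(\rho_t|\sigma_S\otimes\gamma)=\beta\mathcal Q(t)-S(\rho_S)-\rho_t(\log\sigma_S).\tag{2.1}$$

Thus $\Sigma(t)$ is $\beta\mathcal Q(t)$ plus the entropy change of the system.

For a spin observable $B$, let $\hat B(z)=\pi^{-1/2}\int e^{-(u-z)^2}\tau^u(B)\,du$. The *KMS defect* of a state $\omega$ is

$$\mathsf D_\beta(\omega,B,s)=\sup_Y\big|\omega(\hat B(s)Y)-\omega(Y\hat B(s+i\beta))\big|,\qquad s\in\mathbb R,$$

where $Y$ runs over spin observables of norm at most one. A state of an infinite spin system is $\beta$-KMS exactly when these differences vanish for all local $B,Y$ and all $s$. Indeed, integrating in $s$ gives the criterion of [BR, Proposition 5.3.12].

### 2.3 Bounds for confined systems

The first bound says that many nearly independent violations of the KMS condition cost entropy.

**Proposition 2.1.** *Let $\sigma$ be a faithful density matrix. For $j=1,\dots,M$, let $a_j,Y_j$ be matrices with $\|Y_j\|\le1$, and put $a_j(y)=\sigma^ya_j\sigma^{-y}$. Let $X_j$ be Hermitian matrices such that, for all $y\in[0,1]$,*

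$$\|X_j\|\le K,\qquad \|X_j-\operatorname{Re}(a_jY_j-Y_ja_j(1))\|\le\eta,\qquad \sum_{k>j}\|[X_k,a_j(y)]\|\le K.$$

*Then, for every density matrix $\rho$ and every $\theta>0$,*

$$\frac1M\sum_j\rho(X_j)\le\frac{S(\rho|\sigma)}{\theta M}+\eta+\theta(K+K^2).$$

The second bound extracts roots from an approximate KMS relation.

**Proposition 2.2.** *Let $\varrho$ be a density matrix, and let $a(z)=\tau^z(a)$ satisfy $\|a(z)\|\le1$ for $|\operatorname{Im}z|\le2\beta$. Suppose that*

$$\|\varrho\,a(z)-a(z+i\beta)\varrho\|_1\le\delta\le1\qquad\text{for }|\operatorname{Re}z|\le\ell,\ \operatorname{Im}z=\pm\beta.$$

*Then, for $0<\alpha\le1/2$ and with a universal constant $C$,*

$$\|\varrho^\alpha a-a(i\alpha\beta)\varrho^\alpha\|_{1/\alpha}\le C(\delta^{1/3}+e^{-\ell/\beta})^{2\alpha}.$$

Both are proved in Section 5.1.

## 3 Interacting reservoirs: the zeroth and second laws

### 3.1 Setup: assumptions and thermodynamic limit

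> **Assumption FF.** The products $A_aA_{a'}$ span the matrices at the contact site. The form factor is $v=\lambda e^{-W}$, with $\lambda\in\mathbb R\setminus\{0\}$. The function $W$ is real, smooth and even on $\mathbb R$, each of its derivatives is bounded, and $\liminf_{x\to\infty}W(x)/x>0$.

The Pauli matrices with $v(x)=\lambda/\cosh x$ are an example, for any $\lambda\ne0$.

> **Assumption G.** There is an integer $p$ such that each matrix unit at a site $y\neq o$ can be obtained from the matrix units at sites of smaller depth in at most $p$ operations. An operation is a product of two operators, a linear combination of two operators with coefficients bounded by $p$, or a commutator with $H_S$.

Some such assumption is necessary, since the chain could otherwise be cut. Section 4.1 verifies it for standard models.

From now on FF and G are in force. The constants $c,C>0$ depend only on $d,q,J,p$, the couplings and the temperatures. They never depend on $\Lambda$, $L$ or $\rho_S$.

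The functions $\mathcal Q^{(L)}$ are uniformly Lipschitz, because $\|[H_B,V]\|\le C$. In the thermodynamic limit, $\mathcal Q$ denotes any locally uniform limit point as $L\to\infty$.

Let $\Gamma$ be the fermion parity of the reservoir. The *contact operators* are

$$\eta_a=A_a\Gamma,\qquad \psi_a=i\Gamma\varphi(v\otimes e_a).$$

They satisfy

$$A_aA_{a'}=\eta_a\eta_{a'},\qquad V=-i\sum_a\eta_a\psi_a.\tag{3.1}$$

There is $\kappa\in(0,1]$ such that every contact operator and every matrix unit $G$ obeys

$$\|\tau^z(G)\|\le C\qquad\text{for }|\operatorname{Im}z|\le\kappa.\tag{3.2}$$

For the uncoupled dynamics this follows from [BR, Theorem 6.2.4] and the exponential decay of $v$. The same bound then holds for the uncoupled evolution of $V$, and the Dyson series gives (3.2). Taking products extends (3.2) to spin observables on $k$ sites, with a constant $C_k$.

Put $\mu=\sup|W'|$ and $b=2\beta+\mu+1$. Let $\phi(s)=(2b\cosh(\pi s/2b))^{-1}$, whose Fourier transform is $1/\cosh(bx)$. For a contact operator $G$, set $G_\phi=\int\phi(s)\tau^s(G)\,ds$. The function $\phi$ is analytic for $|\operatorname{Im}s|<b$, so (3.2) gives

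$$\|\tau^z(G_\phi)\|\le C\ \text{ for }|\operatorname{Im}z|\le b+\kappa/2,\qquad \tau^{ib}(G_\phi)+\tau^{-ib}(G_\phi)=2G.\tag{3.3}$$

### 3.2 Entropy production and local equilibrium

**Theorem 3.1.** *For each $T\ge1$ there is $L_0(T)$, independent of $\Lambda$ and $\rho_S$, such that the following holds for $L\ge L_0(T)$. Suppose that*

$$1+\Sigma(T)\le\epsilon T,\qquad \epsilon\le c,$$

*and put $r(\epsilon)=c\log(1/\epsilon)/\log\log(1/\epsilon)$. Then there is a set $\mathcal T\subset[0,T]$ of measure at least $(1-\epsilon^c)T$ such that*

$$\mathsf D_\beta(\rho_t,B,s)\le C_k\,\epsilon^c\,\|B\|$$

*for all $t\in\mathcal T$, all $|s|\le\epsilon^{-c}$, and all $B$ supported on $k$ sites of depth at most $r(\epsilon)$. If a second reservoir is present, these depths must also be less than $|o'|-p$.*

The dynamical input is the following statement, proved in Section 5.2.

**Proposition 3.2.** *Under the hypotheses of Theorem 3.1, let $\ell=\lfloor\epsilon^{-1/3}\rfloor$. For all integers $n\in[0,T]$, with at most $C\epsilon^{1/6}T$ exceptions, there is a density matrix $\varrho$ with two properties.*

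*(i) For every contact operator $G$, and for $|\operatorname{Re}z-n|\le2\ell$ and $|\operatorname{Im}z|\le\beta$,*

$$\|\varrho\,\tau^z(G_\phi)-\tau^{z+i\beta}(G_\phi)\varrho\|_1\le\epsilon^{1/6}.$$

*(ii) For spin observables $Y,Y'$ of norm at most one, and for $|t-n|,|t'-n|\le2\ell$,*

$$|(\varrho-\rho)(\tau^t(Y)\tau^{t'}(Y'))|\le C/\ell.$$

**Proof of Theorem 3.1.** Fix a non-exceptional $n$ and the corresponding $\varrho$. Choose an integer $N\ge2$ with $\beta/N\le\kappa/4$, and put $\alpha=1/N$. Define

$$F_X(z)=\varrho^\alpha\tau^z(X)-\tau^{z+i\alpha\beta}(X)\varrho^\alpha .$$

Then $\|\varrho^\alpha\|_N=1$, and

$$F_{XY}(z)=F_X(z)\tau^z(Y)+\tau^{z+i\alpha\beta}(X)F_Y(z),\qquad F_{i[H,X]}=F_X'.\tag{3.4}$$

We use the two-constants theorem in the following form. Let $F$ be analytic and bounded by $C$ on $|\operatorname{Im}z|\le h_0$, and bounded by $\delta\le1$ on $[t-1,t+1]$. Then $\|F(t+iy)\|\le C\delta^{\nu(y)}$, where the harmonic measure $\nu(y)$ is positive for $|y|<h_0$ and satisfies $\nu(y)\ge1-C|y|$.

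*Step 1: the contact.* By Propositions 2.2 and 3.2(i), $\|F_{G_\phi}(t)\|_N\le C\epsilon^c$ for $|t-n|\le\ell$. By (3.3), $F_{G_\phi}$ is bounded on $|\operatorname{Im}z|\le b+\kappa/4$. Hence $\|F_{G_\phi}(t\pm ib)\|_N\le C\epsilon^c$ for $|t-n|\le\ell-1$, with a smaller $c$. Adding the two values and using (3.3) bounds $F_G(t)$. By (3.1), (3.4) and FF we obtain

$$\|F_X(t)\|_N\le\delta_0:=\epsilon^{c},\qquad |t-n|\le\ell-1,$$

for $X=V$ and for all matrix units $X$ at $o$.

*Step 2: propagation.* The operators that occur in Assumption G have bounded norm and act on boundedly many sites. Their functions $F_X$ are therefore bounded on $|\operatorname{Im}z|\le\kappa/2$.

Suppose that the inputs of an operation satisfy $\|F_X(t)\|_N\le\delta$ on an interval, where $\delta_0\le\delta\le1$. By (3.2) and (3.4), a product or a linear combination satisfies the bound $C\delta$.

For a commutator, write $[H_S,X]=[H,X]-[V,X]$. This holds because $X$ does not act on $o'$. The term $[V,X]$ is a difference of products. For $[H,X]$, the two-constants theorem bounds $F_X$ by $C\delta$ within distance $1/\log(1/\delta_0)$ of the interval shortened by 2 at each end. Cauchy's estimate then gives

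$$\|F_X'(t)\|_N\le C\delta\log(1/\delta_0).$$

By induction on the depth, the matrix units $X$ of depth at most $r$ satisfy

$$\|F_X(t)\|_N\le\delta_0\big(C\log(1/\delta_0)\big)^{pr},\qquad |t-n|\le\ell-1-2pr.$$

For $r\le r(\epsilon)$ the right side is at most $\delta_0^{1/2}$, and the interval contains $|t-n|\le\ell/2$. Taking products, we get $\|F_B(t)\|_N\le C_k\epsilon^c\|B\|$ there.

*Step 3: return to the state.* Let $t\in[n,n+1]$, $|s|\le\ell/4$ and $\|B\|\le1$. Put $B_j=\tau^t(\hat B(s+ij\alpha\beta))$ for $0\le j\le N$. Integrating $F_B$ against a complex translate of the Gaussian, whose tails are negligible, gives

$$\|\varrho^\alpha B_j-B_{j+1}\varrho^\alpha\|_N\le C_k\epsilon^c.$$

We have the telescoping identity

$$\varrho B_0-B_N\varrho=\sum_{j=0}^{N-1}\varrho^{1-(j+1)\alpha}(\varrho^\alpha B_j-B_{j+1}\varrho^\alpha)\varrho^{j\alpha}.$$

By Hölder's inequality its trace norm is at most $C_k\epsilon^c$. Pair it with $\tau^t(Y)$, and use Proposition 3.2(ii) to replace $\varrho$ by $\rho$. This is the stated bound. The set $\mathcal T$ is the union of the intervals $[n,n+1]\cap[0,T]$ over non-exceptional $n$. ∎

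### 3.3 Thermalization time

**Theorem 3.3.** *Suppose there is one reservoir and all sites have depth at most $n$, where $n\ge2$. Let $T\ge e^{Cn\log n}$ and $L\ge L_0(T)$. For every initial state $\rho_S$, there is a set of times $t\in[0,T]$ of measure at least $T-T^{1-c}$ on which*

$$\mathsf D_\beta(\rho_t,B,s)\le C_kT^{-c}\|B\|$$

*for all $|s|\le T^c$ and all $B$ supported on $k$ sites of $\Lambda$.*

**Proof.** Energy conservation gives $|\mathcal Q|\le C|\Lambda|$. Taking $\sigma_S$ maximally mixed in (2.1) gives $\Sigma(T)\le C|\Lambda|\le C(2n+1)^d$. Apply Theorem 3.1 with $\epsilon=T^{-1/2}$, for which $r(\epsilon)\ge n$. ∎

For a translation-invariant interaction, consider the states at these times as seen from sites receding from the boundary and from $o$, as $n\to\infty$. By the Lieb–Robinson bound [BR, Theorem 6.2.11], each of their limit points is a $\beta$-KMS state of the infinite lattice. The time in Theorem 3.3 is governed by the radius of the system, not by its surface or volume.

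### 3.4 Strict positivity of entropy production

Let $\mathfrak M_y$ be the algebra of the site $y$ and its neighbours.

**Lemma 3.4.** *Let $\beta'\neq\beta$ be real. There are $\eta,R>0$ with the following property. For every state $\omega$ and every site $y$ that is not a contact, there are $B,Y$ in the unit ball of $\mathfrak M_y$, a number $|s|\le R$, and $\tilde\beta\in\{\beta,\beta'\}$ such that*

$$|\omega(\hat B(s)Y)-\omega(Y\hat B(s+i\tilde\beta))|\ge\eta .$$

**Proof.** Some matrix unit $e$ at $y$ satisfies $\|[H_S,e]\|\ge c$. Indeed, if all these commutators were at most $\delta$, the Leibniz and Jacobi identities would show that every operator produced in Assumption G commutes with the matrix units at $y$ up to $C\delta$. This is impossible for small $\delta$.

Suppose the lemma fails along a sequence of systems with $\eta\to0$ and $R\to\infty$. After passing to a subsequence, we may identify the algebras $\mathfrak M_y$. By (3.2), we may also assume that $\omega(Y\tau^s(B))$ and $\omega(\tau^s(B)Y)$ converge, locally uniformly in a strip, to functions $f(s)$ and $\tilde f(s)$. With $g$ the normalized Gaussian,

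$$(g*\tilde f)(s)=(g*f)(s+i\beta)=(g*f)(s+i\beta').$$

The entire function $g*f$ is bounded on horizontal strips and has an imaginary period, so it is constant. Hence $f$ is constant and $\tilde f=f$.

At $s=0$, this says that the limit state is the normalized trace on $\mathfrak M_y$. Now take $B=e$ and $Y=(i[H_S,e])^*$, which we may assume converges. Then $f'(0)$ is the normalized trace of $YY^*$, which is positive. This contradicts the constancy of $f$. ∎

**Theorem 3.5.** *Let $\Lambda=\{0,\dots,n\}$, with reservoirs at inverse temperatures $\beta\neq\beta'$ attached to its two ends. Assume G from each end. If $n\ge C$, then in the thermodynamic limit, for every initial state of the chain,*

$$\liminf_{T\to\infty}\frac{(\beta-\beta')\mathcal Q(T)}T\ \ge\ e^{-Cn\log n}.$$

**Proof.** Use in (2.1) the maximally mixed state of the chain and the Gibbs state of the other reservoir. By energy conservation, the entropy production relative to either reservoir is at most $(\beta-\beta')\mathcal Q(T)+Cn$.

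Put $\epsilon=2e^{-Cn\log n}$, with $C$ so large that $r(\epsilon)\ge n$. If the claim fails, then for some $T$ and all large $L$ in the chosen sequence, Theorem 3.1 applies to both reservoirs. At a time common to the two sets $\mathcal T$, both KMS defects on $\mathfrak M_{\lfloor n/2\rfloor}$ are at most $C\epsilon^c$. This contradicts Lemma 3.4. ∎

**Theorem 3.6.** *Let $\Lambda=\{0,\dots,L\}^d$ and $o=0$, with G holding uniformly in $L$. Suppose there is one Fermi reservoir, and $\rho_S$ is the Gibbs state of $H_S$ at $\beta'\neq\beta$. In the thermodynamic limit, for large $T$,*

$$(\beta-\beta')\mathcal Q(t)\ \ge\ c\Big(\frac{\log T}{\log\log T}\Big)^{d}$$

*for all $t\in[0,T]$ outside a set of measure $T^{1-c}$.*

**Proof.** By (2.1) and energy conservation,

$$\Sigma(t)\le S(\rho_t|\rho)=(\beta-\beta')\mathcal Q^{(L)}(t)+O(1).\tag{3.5}$$

Let $\mathcal B\subset[0,T]$ be the set where the claimed inequality fails, and let $T'=\sup\mathcal B$. We may assume $T'\ge\sqrt T$. By (3.5), Theorem 3.1 applies on $[0,T']$ with $\epsilon=T^{-1/4}$, for large $L$.

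Fix $t\in\mathcal T$. At each site $y\ne o$ with $|y|<r(\epsilon)$, the violation in Lemma 3.4 must occur at $\tilde\beta=\beta'$. Call the corresponding data $B_y,Y_y,s_y$. Let $\hat B^S_y$ be defined like $\hat B_y$, but with the dynamics of $H_S$. By the Lieb–Robinson bound, replacing $\hat B_y$ by $\hat B_y^S$ changes the violation by less than $\eta/2$ once $|y|\ge C$.

Put $a_y=\hat B^S_y(s_y)$. Then $\rho^ua_y\rho^{-u}=\hat B_y^S(s_y+iu\beta')$. After adjusting the phase of $Y_y$, the operator

$$X_y=\operatorname{Re}(a_yY_y-Y_y\,\rho\, a_y\rho^{-1})$$

satisfies $\rho_t(X_y)\ge\eta/2$. The Lieb–Robinson bound also gives $\sum_{y'}\|[X_{y'},\rho^ua_y\rho^{-u}]\|\le C$ for $u\in[0,1]$.

There are at least $c\,r(\epsilon)^d$ such sites. Proposition 2.1, with $\sigma=\rho$ and a small fixed $\theta$, yields

$$S(\rho_t|\rho)\ge c\,r(\epsilon)^d.$$

If the constant in the theorem is small enough, (3.5) shows that $\mathcal T$ and $\mathcal B$ are disjoint for large $L$. Hence $|\mathcal B|\le\epsilon^cT$. ∎

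**Remark 3.7.** In this setting, (3.5) and Theorem 3.1 give an alternative. Either $\liminf_T(\beta-\beta')\mathcal Q(T)/T>0$, or there are times $T_k\to\infty$ such that, for every local $B$ and every $s$,

$$\lim_k\limsup_L\frac1{T_k}\int_0^{T_k}\mathsf D_\beta(\rho_t,B,s)\,dt=0,$$

where $L$ runs along the sequence defining $\mathcal Q$. So an interacting reservoir either carries a steady heat current or takes on the temperature of the gas at every fixed distance.

## 4 Examples

### 4.1 Quantum spin systems in arbitrary fields

On a box $\{0,\dots,n\}^d$ with $o=0$, consider

$$H_S=\sum_{x,i}\Big(J_{x,i}(\sigma^{(1)}_x\sigma^{(1)}_{x+e_i}+\sigma^{(2)}_x\sigma^{(2)}_{x+e_i})+\Delta_{x,i}\,\sigma^{(3)}_x\sigma^{(3)}_{x+e_i}\Big)+\sum_x\vec h_x\cdot\vec\sigma_x ,$$

with bounded coefficients. Assume that $|J_{x,i}|\ge c$, and that $|J_{x,i}^2-J_{x,k}^2|\ge c$ for $i\neq k$. The second condition is empty when $d=1$. The anisotropies and fields are arbitrary.

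To verify G, subtract from $[H_S,\sigma^{(3)}_x]$ the terms supported at depth at most $|x|$. The remainder is

$$-2i\sigma_x^{(2)}B_1+2i\sigma_x^{(1)}B_2,\qquad B_a=\sum_iJ_{x,i}\sigma^{(a)}_{x+e_i}.$$

Anticommutators with $\sigma_x^{(2)}$ and $\sigma_x^{(1)}$ isolate $B_1$ and $B_2$. Their commutator is $2i\sum_iJ_{x,i}^2\sigma^{(3)}_{x+e_i}$. Repeated commutation with it gives $\sum_iJ_{x,i}^{4k+1}\sigma^{(a)}_{x+e_i}$ for $a=1,2$ and $0\le k<d$. Inverting a Vandermonde matrix gives each $\sigma^{(a)}_{x+e_i}$, and these generate the algebra at $x+e_i$.

The Ising chain, with bonds and transverse fields bounded away from zero and any longitudinal fields, also satisfies G. One commutator gives $\sigma^{(3)}_{x+1}$, and a second gives $\sigma^{(2)}_{x+1}$. On the other hand, G fails if a nontrivial lattice symmetry of $H_S$ fixes $o$.

### 4.2 Random XY chain

Take $d=1$, constant $J_{x,1}\neq0$ and $\Delta=0$. Let the fields point along the third axis and be i.i.d., with a bounded density of compact support. The Jordan–Wigner transformation gives $H_S=\sum_k\varepsilon_kn_k+\text{const}$. The one-particle eigenfunctions $\chi_k$ satisfy

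$$\mathbb E\sum_k|\chi_k(0)\chi_k(x)|\le Ce^{-cx},\tag{4.1}$$

uniformly in the length [KS, AW].

Since $\|[n_k,V]\|\le C|\chi_k(0)|$, we have

$$|\mathcal Q(t)|\le C+C\sum_k\min(1,t|\chi_k(0)|)\le C+C\sum_x\min\Big(1,\ t\sum_k|\chi_k(0)\chi_k(x)|\Big).$$

Hence $\mathbb E|\mathcal Q(t)|\le C\log t$ for $t\ge2$, to be compared with Theorem 3.6.

With two reservoirs, let $K$ be $H_B+V$ plus the sum of $\varepsilon_kn_k$ over those $k$ with $|\chi_k(0)|\ge|\chi_k(n)|$. Then

$$\|[H,K]\|\le C\sum_k|\chi_k(0)\chi_k(n)|^{1/2}.$$

By the Cauchy–Schwarz inequality and (4.1), the expected steady current is at most $Ce^{-cn}$, to be compared with Theorem 3.5.

Finally, with one reservoir, Duhamel's formula and (4.1) show that the coupling changes $\tau^t(\sigma^{(3)}_n)$ by at most $Cte^{-cn}$ in expected norm. So the time in Theorem 3.3 must be at least exponential in $n$.

## 5 Proofs of the bounds for confined systems

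### 5.1 Proofs for Section 2.3

**Proof of Proposition 2.1.** For Hermitian $U$, put $Z(U)=\operatorname{tr}e^{\log\sigma+U}$ and $\sigma_U=e^{\log\sigma+U}/Z(U)$. We have

$$\frac d{dy}\,\sigma_U^{1-y}a_j(y)\sigma_U^{y}=-\sigma_U^{1-y}[U,a_j(y)]\sigma_U^y .$$

Hölder's inequality gives

$$\|\sigma_Ua_j-a_j(1)\sigma_U\|_1\le\sup_y\|[U,a_j(y)]\|.$$

For $U=\theta\sum_{k>j}X_k$ it follows that $|\sigma_U(X_j)|\le\eta+\theta K$.

The second derivative of $u\mapsto\log Z(U+uX_j)$ is a Duhamel variance, so it is at most $K^2$. Therefore

$$\log Z(U+\theta X_j)\le\log Z(U)+\theta(\eta+\theta K)+\theta^2K^2.$$

Sum over $j$, and apply the variational inequality $\rho(U)\le S(\rho|\sigma)+\log Z(U)$ with $U=\theta\sum_jX_j$. ∎

**Proof of Proposition 2.2.** By scaling and continuity, assume that $\beta=1$ and that $\varrho$ has eigenvalues $p_j>0$. We take matrix elements in its eigenbasis. Let

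$$D(z)=\varrho a(z)-a(z+i)\varrho,\qquad \|D\|_*^2=\sum_{j,k}\frac{|D_{jk}|^2}{p_j+p_k}.$$

For $\operatorname{Im}z=\pm1$ we always have $\|D(z)\|_*\le2$.

*Step 1: $\|D(z)\|_1\le\delta$ implies $\|D(z)\|_*\le4\delta^{1/3}$.* Write $D=\varrho a_1-a_2\varrho$, with $\|a_1\|,\|a_2\|\le1$. By duality it suffices to bound $|\operatorname{tr}YD|$ when $\varrho(Y^*Y)+\varrho(YY^*)\le1$.

Let $P$ and $P'$ be the spectral projections of $|Y|$ and $|Y^*|$ on $(R,\infty)$. Then $YP=P'Y$ and $\varrho(P),\varrho(P')\le R^{-2}$. The operator $Y(1-P)$ contributes at most $R\delta$. For the rest,

$$|\operatorname{tr}P'Y\varrho a_1|^2\le\operatorname{tr}P'a_1^*\varrho a_1\le\delta+|\operatorname{tr}P'a_1^*a_2\varrho|\le\delta+R^{-1},$$

$$|\operatorname{tr}YPa_2\varrho|^2\le\operatorname{tr}Pa_2\varrho a_2^*\le\delta+|\operatorname{tr}P\varrho a_1a_2^*|\le\delta+R^{-1}.$$

Take $R=\delta^{-2/3}$.

*Step 2: square roots.* Let $\Theta(\zeta)=\varrho^\zeta a-a(i\zeta)\varrho^\zeta$, and take $\zeta=\frac12+is$. The function

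$$m_{jk}(\nu)=\frac{p_j^\zeta-(p_ke^\nu)^\zeta}{2\cosh\nu\,(p_j-p_ke^\nu)}$$

is analytic for $|\operatorname{Im}\nu|\le1$. For $|\operatorname{Im}x|\le1$ we have

$$\Big|\frac{e^{\zeta x}-1}{e^x-1}\Big|\le Ce^{2|s|}(1+e^{\operatorname{Re}x})^{-1/2}.$$

With $x=\log(p_j/p_k)-\nu$, this gives

$$|m_{jk}(\nu)|\le Ce^{3|s|}(p_j+p_k)^{-1/2}e^{-|\operatorname{Re}\nu|/2}.$$

Shifting the contour shows that $m_{jk}(\nu)=\int k_{jk}(u)e^{-i\nu u}du$, where

$$|k_{jk}(u)|\le Ce^{3|s|}(p_j+p_k)^{-1/2}e^{-|u|}.$$

Each $a_{jk}(z)$ is a finite sum of exponentials $e^{-i\nu z}$ with $\nu$ real. Checking each exponential gives

$$\Theta(\zeta)_{jk}=\int k_{jk}(u)\big(D_{jk}(u+i)+D_{jk}(u-i)\big)\,du .$$

Minkowski's inequality and Step 1 yield

$$\|\Theta(\tfrac12+is)\|_2\le Ce^{3|s|}(\delta^{1/3}+e^{-\ell}).$$

*Step 3: interpolation.* On $\operatorname{Re}\zeta=0$ we have $\|\Theta(\zeta)\|\le2$. Apply the three-lines theorem for Schatten norms to $e^{\zeta^2}\Theta(\zeta)$ on $0\le\operatorname{Re}\zeta\le\frac12$, and evaluate at $\zeta=\alpha$. ∎

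### 5.2 Proof of Proposition 3.2

**One-particle notation.** Extend $f\in L^2(\mathbb R_+;\mathbb C^m)$ by $f(-x)=\overline{f(x)}$, and put $u(s)=(4\pi)^{-1/2}\int e^{-isx}f(x)\,dx$. This identifies the one-particle space, as a real Hilbert space, with $L^2(\mathbb R;\mathbb R^m)$. The free evolution becomes $u_t=u(\cdot-t)$.

Extend $\varphi(u)$ and the scalar product $(u,u')$ complex-linearly. The vector $v\otimes e_a$ becomes $w^a=w\,e_a$, where $w$ is an even Schwartz function whose Fourier transform is a multiple of $e^{-W}$. The fields $\psi(u)=i\Gamma\varphi(u)$ satisfy

$$\{\psi(u),\psi(u')\}=2(u,u'),\qquad[\varphi(u),\psi(u')]=-2i(u,u')\Gamma .\tag{5.1}$$

For an integer $s$, let $\Pi_s$ be the projection onto functions supported in $(-\infty,s]$. In the confined system, $\Pi_s$ means the spectral projection on $[\frac12,1]$ of its compression. These projections converge strongly as $L\to\infty$.

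All operator identities below are exact in the confined system. The estimates involve only norms and scalar products of finitely many vectors $u_z$ and their images under the $\Pi_s$, with $s$ and $z$ in compact sets depending on $T$. These quantities converge uniformly as $L\to\infty$. We evaluate them in the limit and absorb the errors by choosing $L_0(T)$.

**Step 1: incoming and outgoing fields.** Put $\psi^t(u)=\tau^t(\psi(u_{-t}))$. By (5.1),

$$\frac d{dt}\psi^t(u)=2\sum_a(w^a_t,u)\,\tau^t(\eta_a).\tag{5.2}$$

We claim that each contact operator $G$ has associated vectors $u,\tilde u$ such that

$$\|\tau^z(G_\phi)-\psi^0(u_z)-\psi^T(\tilde u_z)\|\le C/\ell\tag{5.3}$$

for $|\operatorname{Im}z|\le2\beta$ and $\ell\le\operatorname{Re}z\le T-\ell$.

For $G=\eta_a$, solve $2w*f=\phi$ by Fourier transformation, and take $\tilde u=-u=fe_a$. Integrating (5.2) gives

$$\psi^T(\tilde u_z)-\psi^0(\tilde u_z)=\int_0^T\phi(t-z)\tau^t(\eta_a)\,dt,$$

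which proves (5.3) in this case.

For $G=\psi_a$, put $k(s)=2(w_s,w)\mathbf 1_{s\le0}$. Then (5.2) gives

$$\tau^t(\psi_a)=\psi^0(w^a_t)+\int_0^tk(s-t)\tau^s(\eta_a)\,ds .$$

Integrate against $\phi(t-z)$. Solve $2w*f'=k*\phi$, and take $\tilde u=f'e_a$ and $u=(\phi*w-f')e_a$. The errors come from the rapidly decaying tails of $\phi$ and $k$.

By FF, every derivative of the Fourier transforms of $u$ and $\tilde u$ is $O(e^{-(2\beta+1)|x|})$. Hence the translates $u_{iy}$ and $\tilde u_{iy}$, for $|y|\le2\beta$, form a bounded set of Schwartz functions.

**Step 2: discarding the field emitted before time $s$.** Let $(\xi_i)$ be a real orthonormal basis of the range of $\Pi_s$. Let $g$ run over the finite group of signed monomials in the $\psi^T(\xi_i)$, and let $|g|$ be its degree. Define

$$E_s^\pm(X)=\operatorname{average}_g\ (\pm1)^{|g|}\,gXg^* .$$

These maps contract the operator norm and the trace norm, and they are symmetric for the trace pairing. The map $E_s^+$ preserves density matrices. The range of $E_s^-$ anticommutes with every $\psi^T(\Pi_su)$.

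Let $g^t$ be the monomial $g$ with $\psi^t$ in place of $\psi^T$. By (5.1), $\varphi((1-\Pi_s)w^a_t)$ commutes with every $\psi(\xi_i)$. Hence $\|dg^t/dt\|\le C\sum_a\|\Pi_sw^a_t\|$, whatever the degree of $g$. Therefore

$$\|g-g^t\|\le C/\ell\qquad\text{for }s+\ell\le t\le T .$$

Since $g^t$ commutes with $\tau^t(Y)$ for every spin observable $Y$, we get

$$\|[g,\tau^t(Y)]\|\le C\|Y\|/\ell\qquad\text{for }s+\ell\le t\le T.\tag{5.4}$$

Now let $u$ be any of the vectors of Step 1, with $s+2\ell\le\operatorname{Re}z\le T$ and $|\operatorname{Im}z|\le2\beta$. Then $\|\Pi_su_z\|\le C/\ell$. By (5.2), also $\|\psi^0(u_z)-\psi^{s+\ell}(u_z)\|\le C/\ell$. Comparing $g$ with $g^{s+\ell}$ in the case $\#=0$, we obtain

$$\|g\,\psi^\#(u_z)-(-1)^{|g|}\psi^\#(u_z)\,g\|\le C/\ell,\qquad\#\in\{0,T\}.\tag{5.5}$$

For an integer $n$ with $5\ell\le n\le T-5\ell$, take $s=n-5\ell$ and $\varrho=E_s^+(\rho)$. Property (ii) follows from (5.4).

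Let $d(n)$ be the supremum of the left side of (i) over $G$ and $z$. By (5.5),

$$\varrho\,\psi^\#(u_z)-\psi^\#(u_{z+i\beta})\varrho=E_s^-\big(\rho\,\psi^\#(u_z)-\psi^\#(u_{z+i\beta})\rho\big)$$

up to $C/\ell$ in trace norm. For $\#=0$ the right side vanishes, because the reservoir starts in its Gibbs state. By (5.3) and duality, there are then $G$, $z$ and an operator $Y$ in the range of $E_s^-$, with $\|Y\|\le1$, such that

$$d(n)\le\operatorname{Re}\rho\big(\psi^T(\tilde u_z)Y-Y\psi^T(\tilde u_{z+i\beta})\big)+C/\ell .\tag{5.6}$$

**Step 3: the entropy bound.** Let $n_1<\dots<n_M$ be the integers of $[5\ell,T-5\ell]$ in one residue class modulo $10\ell$. Then $M\ge cT/\ell$. Write $s_j,z_j,\tilde u^j,Y_j$ for the data in (5.6) at $n_j$.

Choose a faithful $\sigma_S$ with $S(\rho_T|\sigma_S\otimes\gamma)\le1+\Sigma(T)$, and put $\sigma=\tau^T(\sigma_S\otimes\gamma)$. Then $S(\rho|\sigma)\le\epsilon T$. For $a_j=\psi^T(\tilde u^j_{z_j})$ we have

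$$a_j(y)=\sigma^ya_j\sigma^{-y}=\psi^T(\tilde u^j_{z_j+iy\beta}).$$

Let $X_j$ be $\operatorname{Re}(a_jY_j-Y_ja_j(1))$, with $1-\Pi_{s_j}$ applied to the arguments of both fields. This changes the operator by at most $C/\ell$.

Each term of $X_k$ is a product of two factors that anticommute with all $\psi^T(\Pi_{s_k}u)$. So $X_k$ commutes with these fields, and for $k>j$,

$$\|[X_k,a_j(y)]\|\le C\,\|(1-\Pi_{s_k})\tilde u^j_{z_j+iy\beta}\|\le C(k-j)^{-2}.$$

Proposition 2.1 with $\theta=\epsilon^{1/3}$, together with (5.6), gives

$$\frac1M\sum_jd(n_j)\le C\Big(\frac{\epsilon\ell}\theta+\frac1\ell+\theta\Big)\le C\epsilon^{1/3}.$$

Sum over the residue classes and apply Markov's inequality. At most $C\epsilon^{1/6}T$ integers have $d(n)>\epsilon^{1/6}$. The $O(\ell)$ integers near $0$ and $T$ fit within the same bound, since $T\ge1/\epsilon$. ∎
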